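# Exact Robust Classification of Fully Dynamic Bichromatic Point Sets in $\mathbb{R}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\cup B$ be a changing set of at most $n$ red and blue points in the plane, and let $k\in 1..n$. Among all lines that misclassify at most $k$ points, we want one whose farthest misclassified point is as close as possible. We show how to maintain such a line exactly and deterministically, under arbitrary insertions and deletions, in $O(kn^{\varepsilon})$ amortized time per update, for any fixed $\varepsilon>0$. Earlier data structures either approximate the optimum and must know the deletion times in advance, or allow only a restricted class of insertions and take $O(kn^{3/4+\varepsilon})$ time. We obtain the same bound for fully dynamic planar linear programming with $k$ violations. This answers a question of Glazenburg, van Kreveld, and Staals.

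## 1 Introduction

A line separating red points from blue points is the simplest kind of classifier. Real data is rarely separable, so a robust classifier has to give up on some points. It then matters both how many such outliers there are and how far they lie on the wrong side. Real data also changes over time. Ideally, the cost of updating the classifier should depend on the number of outliers, and hardly at all on the size of the data set.

**The goal.** A *separator* is a line with a red side and a blue side. A point is *misclassified* if it lies strictly on the side of the other color. Let $S_k(B\cup R)$ be the set of separators that misclassify at most $k$ points. Let $M_{\max}(s)$ be the Euclidean distance from $s$ to its farthest misclassified point, or $0$ if there is none. The *$k$-mis MinMax* problem, introduced by Glazenburg, van Kreveld, and Staals [10], asks for a separator in $S_k(B\cup R)$ that minimizes $M_{\max}$. We want to maintain an exact solution under updates about which nothing is known in advance.

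**Related Work.** Testing whether $S_k(B\cup R)$ is empty is an instance of linear programming with violations. After work of Everett, Robert, and van Kreveld [9] and of Matoušek [13], Chan [5] solved the planar problem in $O((n+k^2)\log n)$ expected time. Aronov et al. [2] minimize $M_{\max}$ without a bound on the number of outliers. That problem is closely related to computing the width of a point set, whose dynamic version was studied by Eppstein [8] and Chan [4].

Glazenburg et al. [10] solve the static $k$-mis MinMax problem in $O(nk+n\log n)$ time. They also give three dynamic results for inseparable points in the plane.

- Linear programming with $k$ violations takes $O(k\log^3 n)$ expected amortized time per *semi-online* update. In this model, each deletion time is announced at insertion.
- In the same model, a $(1+\varepsilon)$-approximation for $k$-mis MinMax can be maintained in $\varepsilon^{-1/2}k\,\mathrm{polylog}\,n$ expected amortized time.
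- An exact solution can be maintained in $O(kn^{3/4+\varepsilon})$ amortized time under insertions only. This requires that $k$ is the minimum feasible number of outliers, that this minimum does not change, and that neither convex hull changes.

They leave open an exact dynamic solution for the general problem, and a fully dynamic solution for linear programming with violations.

**Results.** We solve both problems. Throughout, $n$ is an upper bound on the number of points or halfplanes, and the input is in general position, as in [10].

**Theorem 1.** *Let $B\cup R$ be a set of at most $n$ points in $\mathbb{R}^2$, let $k\in1..n$, and fix $\varepsilon>0$. There is a deterministic data structure that maintains a separator in $S_k(B\cup R)$ minimizing $M_{\max}$, or reports that none exists, in $O(kn^\varepsilon)$ amortized time per insertion or deletion. It uses $O(kn^{1+\varepsilon})$ space and preprocessing time.*

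**Theorem 2.** *Let $H$ be a set of at most $n$ halfplanes, and fix a linear objective function. Within the bounds of Theorem 1, we can maintain an optimal point among those that violate at most $k$ halfplanes of $H$, or report that the problem is infeasible or unbounded.*

Up to the factor $n^\varepsilon$, an exact and fully dynamic solution thus costs no more time than the approximate semi-online one. Our space bound is larger. If the factor $k$ could be lowered to $k^{1-c}$ for a constant $c>0$, then inserting the points one by one would test whether $S_k(B\cup R)$ is empty in truly subquadratic time for every $k$. We know of no such algorithm, and we claim only this implication.

There are two obstacles. A single update can change the set of valid separators in $\Omega(k^2)$ places. It can also change the error of all separators at once, by changing a convex hull.

In Section 3 we develop sequences that can be split, concatenated, and searched for the element nearest to a query. In Section 4 we use them to handle one cell of the dual plane that is crossed by $O(k)$ lines. The key point is that a change of a convex hull either is local to a subcell or acts on it as a single line. In Section 5 we cover the valid separators by such cells. In Section 6 we show that only $O(k)$ hull vertices matter at any moment, and that all relevant cells together can be searched in $O(kn^\varepsilon)$ time.

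We build on several known ideas. These are hierarchical and shallow cuttings [6, 11], their periodic rebuilding as in Agarwal and Matoušek [1], the polygon hierarchy of Dobkin and Kirkpatrick [7], and the bridges of Overmars and van Leeuwen [16]. Eppstein [8] used nearest-side queries for a related purpose. Lemma 6 adapts the way in which McAllister, Kirkpatrick, and Snoeyink [14] narrow a nearest neighbor query down to two candidates.

**Applications.** Theorem 1 gives the exact classifiers for all $n$ rounds of leave-one-out cross validation in $O(kn^{1+\varepsilon})$ total time. This is within a factor $n^\varepsilon$ of one run of the $O(nk+n\log n)$ time algorithm of [10]. The theorem also applies to streams in which points are withdrawn without warning, or in reaction to the current classifier.

**Open Problems.** Can the space be reduced to near $n+k^2$? Can the update time be made worst-case? Is there an analogous result in $\mathbb{R}^3$?

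## 2 Preliminaries

**General definitions.** We use a real RAM with square roots. No two input points share a coordinate, and no three are collinear. Fix a small constant $\gamma>0$ and let $r=\lceil n^\gamma\rceil$. We may assume $r\ge64$. The exponent in $\mathrm{polylog}\,n$ may depend on $\gamma$. The notation $O^*(\cdot)$ hides a factor $r^{c}\,\mathrm{polylog}\,n$, where $c$ does *not* depend on $\gamma$. For small enough $\gamma$ this factor is $O(n^\varepsilon)$. We write $z^+=\max\{z,0\}$.

The dual point $(x,y)$ represents the separator $\{q: q_1x+q_2=y\}$, with the red side below it. An input point $q$ becomes the line $q^*(x)=q_1x+q_2$. Its distance to the separator is $|q^*(x)-y|/w(x)$, where $w(x)=\sqrt{1+x^2}$.

A dual point *violates* the red lines strictly above it and the blue lines strictly below it. Its *depth* is the number of lines it violates. For functions $f$ and $g$, define
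$$\mathrm{err}_{f,g}(x,y)=\frac{\max\{0,\ f(x)-y,\ y-g(x)\}}{w(x)}.$$
Let $\rho$ be the upper envelope of the red lines, and $\beta$ the lower envelope of the blue lines. Then $M_{\max}=\mathrm{err}_{\rho,\beta}$. The *midline* of $f$ and $g$ is $\mu=(f+g)/2$. The term $f-y$ dominates below the midline, and the term $y-g$ dominates above it.

We consider only $x\in[-1,1]$, and keep four copies of the data structure, rotated by multiples of $90^\circ$. We work in the box $D=[-1,1]\times[-U,U]$, where $U$ is so large that all lines stay strictly between its top and bottom. If no such bound is known, $U$ is treated symbolically. This is possible because all numbers we compute have bounded algebraic degree.

**Observation 3.** *If $\varphi$ is affine, then $\varphi^+/w$ attains its minimum over a segment or a convex polygon at a vertex.*

*Proof.* For every $c>0$, the set $\{\varphi\ge cw\}$ is convex. ∎

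**Valid separators.** A *cell* is a closed trapezoid with nonempty interior and vertical sides, one of which may be a point. A curve *crosses* a cell if it meets its interior. The red and blue lines crossing a cell $\Delta$ are its *local* lines.

Let $V(\Delta,j)$ be the closure of the set of interior points of $\Delta$ that lie on no local line and violate at most $j$ local lines. It is empty for $j<0$. The *offset* $o(\Delta')$ of a subcell $\Delta'$ is the number of local lines of $\Delta$ that do not cross $\Delta'$ and are violated in its interior. If a family of subcells covers $V(\Delta,j)$, then
$$V(\Delta,j)=\bigcup_{\Delta'}V(\Delta',\,j-o(\Delta')).\tag{1}$$

All points of $V(D,k)$ have depth at most $k$. Conversely, a separator passes through at most two input points, and a small perturbation moves both to their correct sides. Moreover, moving a dual point vertically into $D$ increases neither its depth nor its error. It therefore suffices to minimize $M_{\max}$ over $V(D,k)$ in each of the four copies.

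**Envelopes and bridges.** We store envelopes in the structure of Overmars and van Leeuwen [16]. The lines are the leaves of a balanced tree, sorted by slope. The *bridge* of an internal node is the unique crossing of the envelopes of its two subtrees, together with the two lines that define it. We use the following standard facts.

- Every vertex of the envelope is a bridge.
- Every line defines $O(\log n)$ bridges.
- An update creates and destroys $O(\log n)$ bridges.

Updates and binary searches on the envelope take polylogarithmic time. The lines violated by a given point can be reported in polylogarithmic time each, by descending into the subtrees whose envelope is violated.

**Lemma 4.** *Given a cell $\Delta$ and multisets $H_1,H_2$ of lines, we can partition $\Delta$ into $O(r^2\log^2r)$ cells in $O^*(|H_1|+|H_2|+1)$ time, such that:*

- *each cell is crossed by at most $|H_i|/(10r)$ lines of $H_i$, for $i=1,2$;*
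- *any line, and the graph of any convex or concave function, crosses $O(r\log^2r)$ cells.*

*Proof.* For each $i$, compute a $1/(10r)$-net of $H_i$ of size $O(r\log r)$ with respect to crossing a cell. This takes $|H_i|r^{O(1)}$ deterministic time [12]. Take the arrangement of both nets inside $\Delta$, and decompose each face vertically. No net line crosses a resulting cell, which gives the first property. In an arrangement of $s$ lines, the faces met by the boundary of a convex set have total complexity $O(s\log s)$ [3]. This gives the second property. ∎

## 3 Concatenable sequences with distance queries

A *rope* is a sequence of points with strictly increasing $x$-coordinates. Ropes are persistent, so no operation destroys its arguments. A *distance query* specifies a sign and an affine function $\ell$, and asks for a point of the rope that minimizes $(\pm y+\ell(x))/w(x)$. We describe the sign $+$ and keep separate data for the sign $-$.

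For $p=(x,y)$, let $u_p=(x,1)/w(x)$ and $c_p=y/w(x)$. If $\ell(x)=q_1x+q_2$, the value of $p$ is $c_p+\langle q,u_p\rangle$. The unit vectors $u_p$ lie on the upper half of the unit circle, in the same left-to-right order as the points.

Let $P_1,P_2,P_3$ be nonempty finite point sets lying in disjoint $x$-intervals, in this order. Define
$$D_i(q)=\min_{p\in P_i}\,(c_p+\langle q,u_p\rangle).$$
Call a procedure *linear* if it uses its real arguments only to form affine expressions in them and to branch on the signs of such expressions.

**Lemma 5.** *There is a point $z$ with $D_1(z)=D_2(z)=D_3(z)$. If each $D_i$ is computed by a linear procedure in time $T$, then $z$ can be found in $O(T^4)$ time.*

*Proof.* Let $C_i$ be the convex hull of $\{u_p:p\in P_i\}$. For any $q$ and $q'$ there are $v_i\in C_i$ with $D_i(q)-D_i(q')=\langle v_i,q-q'\rangle$. The set $C_3$ lies strictly to the right of $C_1$. Hence $D_3-D_1$ increases in $q_1$, at a rate bounded away from zero, and has a unique root $q_1=\alpha(q_2)$ for each $q_2$.

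Let $\Psi(t)=(D_2-D_1)(\alpha(t),t)$. Take $q=(\alpha(t),t)$ and $q'=(\alpha(t'),t')$. Then $q-q'$ is orthogonal to $v_3-v_1$. So $\Psi(t)-\Psi(t')$ equals $t-t'$ times the signed vertical distance from the line $v_1v_3$ up to $v_2$.

This distance is positive when the $v_i$ are unit vectors. The orientation determinant is affine in each argument, so the distance is positive for all $v_i\in C_i$. By compactness, it lies between two positive constants. Thus $\Psi$ is continuous, strictly increasing, and has a root. This gives $z$.

We find both roots by parametric search [15]. Suppose that $\Phi(t,t')$ is strictly increasing in $t$, has a root $t^*(t')$, and is computed by a linear procedure in time $T$. Simulate the procedure at the unknown $t^*$. Each test that depends on $t$ compares it with a value $t_0$ that is affine in $t'$. We resolve the test by computing the sign of $\Phi(t_0,t')$, and stop if this sign is zero.

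If we never stop, the simulation ends with an affine expression that agrees with $\Phi$ near $t^*$, and we solve for its root. The whole search is a linear procedure in $t'$ that takes $O(T^2)$ time. Applying it to $D_3-D_1$ and then to $\Psi$ proves the lemma. ∎

**Lemma 6.** *Suppose we know $z$ and, for each $i$, a point $p_i\in P_i$ that attains $D_i(z)$. Given $q$, a linear procedure finds in $O(1)$ time an index $i$ with $D_i(q)\ge\min_{j\ne i}D_j(q)$.*

*Proof.* The vectors $u_{p_1},u_{p_2},u_{p_3}$ split the unit circle into three closed arcs. Let $v=q-z$, and choose an arc $\Gamma$ that contains the direction of $-v$ (any arc if $v=0$). Let $i$ be the index for which $u_{p_i}$ is not an endpoint of $\Gamma$. Then $u_p\notin\Gamma$ for every $p\in P_i$.

The function $\langle v,u\rangle$ grows with the angular distance of $u$ from $-v$. So for each $p\in P_i$, some endpoint $u_{p_j}$ of $\Gamma$ satisfies $\langle v,u_p\rangle\ge\langle v,u_{p_j}\rangle$. Therefore
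$$c_p+\langle q,u_p\rangle\ \ge\ D_i(z)+\langle v,u_p\rangle\ \ge\ D_j(z)+\langle v,u_{p_j}\rangle\ \ge\ D_j(q).\qquad∎$$

**Lemma 7.** *For ropes of length polynomial in $n$, splitting, concatenating, searching by rank or $x$-coordinate, and answering a distance query take $O^*(1)$ time.*

*Proof.* Store the points in the leaves of a B-tree of degree $\Theta(r)$, which has constant height. Each node stores the data of Lemma 6 for every triple of its children.

A query scans the children and keeps two survivors, using Lemma 6 to discard one out of each three. It then recurses into both survivors. This is a linear procedure, and it takes $O(r)$ time because the height is constant.

By Lemma 5, we can thus build a new node from its children in $O(r^3\cdot r^4)$ time. With path copying, a split or a concatenation creates $O(1)$ nodes. ∎

**Chains.** A *chain* is a continuous piecewise linear function $\varphi$ whose domain is a finite union of closed intervals. We store the rope of its vertices, with a flag for each gap in the domain. By Lemma 7 and Observation 3, each of the following takes $O^*(1)$ time:

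- restricting a chain to an interval;
- concatenating two chains, removing a redundant vertex at the seam;
- minimizing $(\pm\varphi+\ell)^+/w$ over the domain.

We can also find the first or last point of a chain on or above a line in $O^*(1)$ time. For this, use binary search on the ranks and test the sign of a distance query.

**Lemma 8.** *For a set of $m$ lines, let level $i$ be the chain that follows the $(i+1)$-th lowest line. All levels can be maintained in $O^*(m+1)$ time per insertion or deletion.*

*Proof.* Sort the crossings along the updated line. The rank of this line changes by one at each crossing. At any $x$, the new level $i$ is either the updated line or one of the old levels $i-1,i,i+1$. The choice depends only on how the rank compares with $i$, and each crossing changes it for at most two values of $i$. So the new levels consist of $O(m+1)$ pieces in total. ∎

## 4 A data structure for a single cell

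In this section we are given a cell $\Delta_0$ with red and blue local lines $R_{\Delta_0}$ and $B_{\Delta_0}$. We are also given sets $F_{\Delta_0}$ and $G_{\Delta_0}$ of red and blue *scoring lines*. Local lines determine the depth, and scoring lines determine the error. A scoring line need not cross the cell. All four sets are dynamic and have size $O(k)$. We maintain the levels of $R_{\Delta_0}$ and of $B_{\Delta_0}$ using Lemma 8.

### 4.1 The hierarchy

We build a tree of cells with root $\Delta_0$. Each node $\Delta$ has its own sets $R_\Delta,B_\Delta,F_\Delta,G_\Delta$. It maintains the upper envelope $f_\Delta$ of $F_\Delta$ and the lower envelope $g_\Delta$ of $G_\Delta$, with their bridges.

The *red objects* of $\Delta$ are the lines of $R_\Delta$ and the vertical lines through the bridges of $F_\Delta$. Let $a(\Delta)$ be their number. Define the blue objects and $b(\Delta)$ in the same way. The *size* of $\Delta$ is $a(\Delta)+b(\Delta)+1$.

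A node is a leaf if $a(\Delta)=0$ or $b(\Delta)=0$. Otherwise we obtain its children by applying Lemma 4 to its red objects and its blue objects. Each child $\Delta'$ stores its offset and receives the local lines that cross it. Its set $F_{\Delta'}$ consists of the lines that define a bridge of $F_\Delta$ whose vertical line crosses $\Delta'$. The set $G_{\Delta'}$ is defined likewise.

**Observation 9.** *If $f_\Delta$ has a vertex in the interior of the $x$-range of a child $\Delta'$, then $|F_{\Delta'}|\ge2$ and $f_\Delta=f_{\Delta'}$ on that range. The same holds for $g_\Delta$.*

*Proof.* Every piece of $f_\Delta$ over the range then has an endpoint in its interior, and this endpoint is a bridge. So the line of the piece is in $F_{\Delta'}$. Also, $F_{\Delta'}\subseteq F_\Delta$. ∎

A leaf is rebuilt whenever one of its sets changes. Consider an internal node that had $a_0$ red and $b_0$ blue objects when it was built. We rebuild its subtree as soon as more than $a_0/r$ red objects, or more than $b_0/r$ blue objects, have been inserted or deleted since then.

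**Lemma 10.** *Let $\Delta$ be a node, and let $a=a(\Delta)$ and $b=b(\Delta)$.*

1. *A descendant $i\ge1$ levels below $\Delta$ has at most $(8/r)^ia$ red and $(8/r)^ib$ blue objects. It exists only if $(r/8)^{i-1}\le\min\{a,b\}$.*
2. *The subtree of $\Delta$ has total size $O^*((a+1)(b+1))$.*
3. *A line, or the graph of a convex or concave function, crosses $O^*(\min\{a,b\}+1)$ nodes of the subtree. These have total size $O^*(a+b+1)$.*

*Proof.* At most $2a_0/r$ red objects cross a child, and each gives rise to at most two objects of the child. Since $a\ge a_0/2$, the child has at most $8a/r$ red objects. The same holds for blue. An internal node has objects of both colors, so part 1 follows. In particular, the height is constant.

By Lemma 4, there are at most $r^{2i}\,\mathrm{polylog}\,n$ descendants $i$ levels below $\Delta$. A curve as in part 3 crosses at most $r^i\,\mathrm{polylog}\,n$ of them. If there are any, part 1 gives $r^i=O(r\min\{a,b\})$. Multiplying these counts by the size bound of part 1 gives parts 2 and 3. ∎

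### 4.2 Sketches

An *upper sketch* of $V(\Delta,j)$ is a rope of points of $V(\Delta,j)$ that includes all vertices of its upper convex hull. *Lower sketches* are symmetric. Every node stores both sketches for each $j$ from $0$ to its number of local lines. Larger values of $j$ give the same set as the last one.

By Observation 3, one distance query on an upper sketch minimizes $(\ell(x)-y)^+/w(x)$ over $V(\Delta,j)$, for any line $\ell$. A lower sketch does the same for $(y-\ell(x))^+/w(x)$. The ends of a sketch give the extreme $x$-coordinates of the set.

**Lemma 11.** *Suppose (1) holds for $O^*(1)$ subcells with disjoint interiors. Given their sketches, we can compute the sketches of $V(\Delta,j)$ in $O^*(1)$ time.*

*Proof.* Cut the $x$-axis at the first and last point of every given upper sketch. Consider an open interval between consecutive cuts. The subcells whose sketches span this interval are vertically ordered over it, and we keep only the points of the topmost one. At each cut we keep the highest sketch point, if there is one. We then concatenate these $O^*(1)$ pieces.

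A point discarded inside an interval lies on or below the segment that joins the two ends of the topmost sketch, and strictly between them in $x$. So it is not a vertex of the upper hull. Neither is a point discarded at a cut. Lower sketches are handled symmetrically. ∎

### 4.3 Leaves

We call $f$ *admissible* at a node $\Delta$ if it is of one of three kinds:

- *absent*, meaning $f=-\infty$;- *explicit*, meaning that $f$ is a given line;
- *own*, meaning $f=f_\Delta$ and $|F_\Delta|\ge2$.

The same terms apply to $g$, with $+\infty$ and $g_\Delta$. Let $E(\Delta,j;f,g)$ be the minimum of $\mathrm{err}_{f,g}$ over $V(\Delta,j)$, or $\infty$ if this set is empty. Every such minimum is computed together with a point that attains it.

Let $T$ be a leaf with $a(T)=0$. The other case follows by reflecting the $y$-axis and exchanging the colors. Note that $f$ cannot be own at $T$.

Let $\ell^-$ and $\ell^+$ be the bottom and top of $T$. Let $h_j$ be level $j$ of $B_T$, with $h_{|B_T|}=+\infty$, and put $\tau_j=\min\{h_j,\ell^+\}$. Then
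$$V(T,j)=\{(x,y):x\in X_j,\ \ell^-(x)\le y\le \tau_j(x)\},$$
where $X_j$ is the closure of the set of $x$ in the range of $T$ with $h_j(x)>\ell^-(x)$. For every $j$ we store three chains with domain $X_j$: the functions $\tau_j$, $\ell^-$, and, if $|G_T|\ge2$, also $g_T$. The vertices of the first two chains are the sketches of $T$.

**Lemma 12.** *These chains can be built in $O^*(b(T)+1)$ time. Let $f$ be explicit, and let $g$ be explicit or own. Then $E(T,j;f,g)$ can be computed*

1. *for all $j$ together in $O^*(b(T)+1)$ time, and*
2. *for a single $j$ in $O^*(t+1)$ time, where $t$ is the number of vertices of the midline in the interior of $T$.*

*Proof.* Along the bottom of $T$, the number of violated local lines is a step function with at most $|B_T|$ unit steps. The same is true along the top. Each step matters for only one value of $j$. Hence, over all $j$, the sets $X_j$ split into $O(b(T)+1)$ intervals, on each of which $\tau_j$ follows either $\ell^+$ or $h_j$. We find these intervals by sorting the steps.

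Inside $T$, the level $h_j$ coincides with a level of $B_{\Delta_0}$, whose index is shifted by the number of lines below $T$. So each piece of $\tau_j$ is a segment or can be cut out of a stored level. We build the chain of $g_T$ once, and cut the required pieces out of it.

Now consider a query. The midline $\mu$ is concave. For $x\in X_j$, the least error in $V(T,j)$ at abscissa $x$ is
$$\frac1{w}\cdot\begin{cases}(\ell^--g)^+&\text{if }\mu\le\ell^-,\\ (f-g)^+/2&\text{if }\ell^-\le\mu\le \tau_j,\\ (f-\tau_j)^+&\text{if }\mu\ge \tau_j.\end{cases}\tag{2}$$
Up to a constant factor, each expression in parentheses is an affine function plus or minus a stored chain. If $g$ is explicit, we use the chain of $\ell^-$ in the first two cases. So an interval on which one case holds throughout can be handled in $O^*(1)$ time. Comparing $\mu$ with $\ell^-$ and $\ell^+$ gives $O(1)$ intervals, and only those on which $\ell^-<\mu<\ell^+$ need more work.

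For part 1, note that $\mu$ lies above any given line on a single interval. So the number of violated local lines along $\mu$ is a step function with $O(b(T))$ unit steps, which we find by binary searches on $\mu$. Each step switches between the second and third case for only one $j$. This gives $O(b(T)+1)$ intervals in total.

For part 2, split the remaining intervals at the vertices of $\mu$. This gives $O(t+1)$ intervals on which $f$ and $g$ are affine. In each of them, find the first point $x_1$ and the last point $x_2$ of $X_j$ at which $\tau_j\ge\mu$.

The error at any abscissa is at least $(f-g)^+/(2w)$, and this bound is attained at $x_1$ and $x_2$. By Observation 3, no point between $x_1$ and $x_2$ is better than both. Outside $[x_1,x_2]$, or everywhere if these points do not exist, the third case of (2) holds. There it suffices to consider the ends of the interval and the vertices of $\tau_j$, which takes two distance queries. ∎

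### 4.4 Evaluating the error

Every node stores a *table* of $E(\Delta,j;f,g)$, over all $j$, for each admissible pair in which at least one function is own and neither is explicit. There are at most three such pairs.

We evaluate an admissible pair, not both absent, by the first rule that applies.

1. If neither function is explicit, read the table.
2. If one is explicit and the other is absent, query a sketch.
3. Now both functions are finite and at least one is a line, so the midline $\mu$ is convex or concave. If $\mu$ does not cross $\Delta$, then one term of the error dominates throughout $\Delta$. Make the other function absent, and apply rule 1 or 2.
4. If $\Delta$ is a leaf, apply Lemma 12.
5. Otherwise, recurse on all children and combine the results using (1).

In rule 5 we pass $f$ and $g$ to a child as follows. An own function that has a vertex in the interior of the child's $x$-range is passed as the child's own function, which is correct by Observation 9. Any other own function is a line on that range, and is passed explicitly. Explicit and absent functions are passed unchanged.

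**Lemma 13.** *Let $a=a(\Delta)$ and $b=b(\Delta)$. An admissible pair can be evaluated at $\Delta$*

1. *for all $j$ together in $O^*(a+b+1)$ time, and*
2. *for a single $j$ in $O^*(\min\{a,b\}+t+1)$ time, where $t$ is the number of vertices of the midline in the interior of $\Delta$, and $t=0$ if a function is absent.*

*Moreover, the tables and sketches of $\Delta$ can be computed in $O^*(a+b+1)$ time, once its children are available.*

*Proof.* Rules 4 and 5 are applied only at nodes crossed by $\mu$, which is a single convex or concave curve. Every other visited node, apart from $\Delta$ itself, is a child of such a node.

When we treat all $j$, a visited node costs $O^*(1)$ times its size. When we treat a single $j$, it costs $O^*(1)$. In that case a leaf costs an additional $O^*(1)$ for each vertex of $\mu$ in its interior. Both bounds now follow from Lemma 10(3).

At an internal node, we compute each table by passing its pair to the children as in rule 5, and applying part 1 to each child. The sketches come from Lemma 11. At a leaf with $a=0$, the only table has $f$ absent, and the first expression in (2) gives it with one query per $j$. ∎

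### 4.5 Updates

To insert or delete one line at a node, we update its sets, its bridges, and the offsets of its children. If the node is due for a rebuild, we rebuild it. Otherwise we pass the resulting changes to the children one line at a time, deletions first, and then recompute the node's tables and sketches. The levels at the root are updated before anything else.

The data stored at a node describes only its own cell and its own four sets. It therefore stays correct as long as these sets do not change. In particular, a new scoring line that hides all vertices of the envelope over a child does not disturb the tables of that child.

**Lemma 14.** *The structure for $\Delta_0$ can be built in $O^*(k^2)$ time and updated in $O^*(k)$ amortized time. Given $j$ and $x_0$, it finds in $O^*(k)$ time the $x$-coordinates of points of $V(\Delta_0,j)$ that are closest to $x_0$ on either side.*

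*Proof.* By Lemmas 4, 12, and 13, building a node takes $O^*(1)$ times its size. By Lemma 10(2), building a subtree thus takes $O^*((a+1)(b+1))$ time.

An update at a node changes $O(\log n)$ objects. So the rebuild of an internal node is preceded by $\Omega(a/(r\log n))$ or $\Omega(b/(r\log n))$ updates at that node, and we charge $O^*(a+b+1)$ to each of them. A leaf has $\min\{a,b\}\le1$ after one update, so rebuilding it also costs $O^*(a+b+1)$.

Each changed object crosses $O(r\log^2r)$ children and causes at most two updates in each. An update at the root therefore causes at most $r^i\,\mathrm{polylog}\,n$ updates at depth $i$. By Lemma 10(1), nodes at this depth have size $O(k(8/r)^i+1)$, and $r^i=O(rk)$. The total amortized cost is $O^*(k)$.

For the query, descend through the $O^*(k)$ nodes crossed by the line $x=x_0$. At an uncrossed node, read the ends of a sketch. At a crossed leaf, search in $X_j$. ∎

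## 5 Dynamic linear programming with violations

We now cover $V(D,k)$ by cells with $O(k)$ local lines each. We do so in such a way that every line crosses few of these cells.

**The hierarchy.** Let $L\ge0$ be the smallest integer with $10kr^L\ge n$. We build a *top tree* of constant height $L$, with root $D$. For $i<L$, let $t_i=kr^{L-1-i}$. A node at depth $i<L$ will have at most $10rt_i$ local lines. The nodes at depth $L$ are the *base cells*, and they will have at most $10k$ local lines.

Consider a node $\Delta$ at depth $i<L$, and write $t=t_i$. If $\Delta$ has at most $t$ local lines, its only child is a copy of itself. Otherwise, apply Lemma 4 to its local lines, so that each resulting cell is crossed by at most $t$ of them. Let $\Pi$ be the convex hull of the cells whose offset is at most $2t$.

Triangulate $\Pi$ in $O(\log r)$ rounds, cutting off every second vertex in each round. Split each triangle into at most two cells by a vertical line. These cells are the children of $\Delta$. We rebuild the subtree of $\Delta$ once its local lines have undergone more than $t$ updates.

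Each base cell carries the structure of Section 4, for now without scoring lines. Each other node stores sketches for $j=0,\dots,k$.

**Lemma 15.** *The top tree has the following properties.*

1. *The stated bounds on the numbers of local lines hold, and (1) holds at every internal node for all $j\le k$.*
2. *Every line crosses $\mathrm{polylog}\,n$ nodes.*
3. *The tree can be built in $O^*(nk)$ time and updated in $O^*(k)$ amortized time. These bounds include a credit of $O^*(k^2)$ for each base cell created.*

*Proof.* When $\Delta$ is built, every vertex of $\Pi$ violates at most $3t$ local lines. A line that crosses a triangle is violated by one of its vertices. So a child starts with at most $9t$ local lines, and never has more than $10t$.

A point of $\Delta$ outside $\Pi$ and outside the cell boundaries starts with more than $2t$ violations. Until the next rebuild, it has more than $t\ge k$. So the children cover $V(\Delta,k)$. Both claims are immediate for a node whose child is a copy of itself. This proves part 1.

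In each round of the triangulation, a line crosses $O(1)$ of the triangles cut off. So it crosses $O(\log r)$ children of any node. Since the height is constant, part 2 follows.

Now build the subtree of a node with parameter $t$. By part 2, its nodes have $O^*(t)$ local lines in total. Only nodes with more than $k$ local lines branch, and there are $O^*(t/k)$ of them. Hence the subtree has $O^*(t/k)$ nodes. A base cell costs $O^*(k^2)$, including its credit. Any other node costs $O^*(k)$, plus $O^*(1)$ per local line. The total is $O^*(tk)$, or $O^*(k)$ for each of the $t$ updates that precede a rebuild. The same count gives $O^*(nk)$ for the whole tree.

An update affects only the $\mathrm{polylog}\,n$ nodes that the line crosses, and the offsets of their children. We update the base cells among them by Lemma 14. We recompute the sketches of the others bottom-up by Lemma 11, in $O^*(k)$ time each. ∎

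We rebuild everything after every $n$ updates. The space is then bounded by the work done between two such rebuilds, which is $O^*(nk)$.

*Proof of Theorem 2.* Rotate the plane so that the objective is to minimize $x$. Color the boundaries of upper halfplanes red, and those of lower halfplanes blue. Replace $D$ by a symbolic box that contains all vertices of the arrangement, and whose top and bottom meet no line. Sections 3–5 do not use that $|x|\le1$.

By general position, $V(D,k)$ is the set of points of the box with at most $k$ violations. The problem is infeasible if the root's sketch for $j=k$ is empty. It is unbounded if the first point of this sketch lies on the left side of the box. Otherwise that point is optimal. ∎

## 6 Maintaining an optimal separator

Write $V=V(D,k)$ and $\omega=\rho-\beta$. The function $\omega$ is convex. If one color is missing, or if $\omega(x)\le0$ for some $x\in[-1,1]$, there is a separator with no misclassified points, and we find it by binary search. If $V$ is empty, this copy has no solution. So assume that $\omega>0$ and $V\neq\emptyset$, and define
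$$\delta=\min\{\omega(x):(x,y)\in V\},\qquad J=\{x\in[-1,1]:\omega(x)\le3\delta\}.$$
The set $J$ is an interval of positive length.

### 6.1 Geometric properties

At every dual point, the terms $\rho(x)-y$ and $y-\beta(x)$ add up to $\omega(x)$. Hence
$$w(x)\,M_{\max}(x,y)\ge\omega(x)/2.\tag{3}$$

**Lemma 16.** *Every optimal point $(x,y)$ of $V$ satisfies $\omega(x)<3\delta$.*

*Proof.* Take a point of $V$ with $\omega=\delta$. If it lies above $\rho$, lower it to $\rho$. If it lies below $\beta$, raise it to $\beta$. This violates no new line, so the point stays in $V$, and its error is now at most $\delta$. By (3), an optimal point thus has $\omega\le2\sqrt2\,\delta$. ∎

The envelopes may have $\Theta(n)$ pieces over $J$. The next lemma shows that few of them matter.

**Lemma 17.** *Given $\delta$, we can select $O(k)$ pieces of $\rho$ in $O^*(k)$ time with the following property. If a point $(x,y)$ has depth at most $11k$, and satisfies $x\in J$ and $\rho(x)-y\ge\delta/2$, then $x$ lies in the range of a selected piece. The symmetric statement holds for $\beta$.*

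*Proof.* Let $\bar\rho$ and $\bar\beta$ be the chords of $\rho$ and $\beta$ over $J$. On $J$, the functions $\bar\rho-\rho$ and $\beta-\bar\beta$ are nonnegative. Their sum is $(\bar\rho-\bar\beta)-\omega\le3\delta$. So $\tilde\rho=\rho-\bar\rho$ is convex and takes values in $[-3\delta,0]$.

By binary search, split $J$ into $O(1)$ intervals, on each of which $\tilde\rho$ is monotone and varies by at most $\delta/3$. In a nonincreasing interval, select the last $11k$ pieces. In a nondecreasing interval, select the first $11k$ pieces.

Let $(x,y)$ be as in the statement, with $x$ in a nonincreasing interval $I$. Consider a piece of $\rho$ over $I$ that contains some $x'\ge x$, and let $\ell$ be its line. Then $\ell-\bar\rho$ is nonincreasing, so
$$\ell(x)-\bar\rho(x)\ \ge\ \ell(x')-\bar\rho(x')\ =\ \tilde\rho(x')\ \ge\ \tilde\rho(x)-\delta/3.$$
Thus $\ell(x)\ge\rho(x)-\delta/3>y$, and the point violates $\ell$. There are therefore at most $11k$ such pieces, and all of them are selected. Nondecreasing intervals are symmetric. ∎

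Let $\rho'$ and $\beta'$ be the envelopes of the lines of the selected pieces. A point of $V$ with $x\in J$ has $\omega(x)\ge\delta$, so the larger of its two terms is at least $\delta/2$. Lemma 17 then gives
$$M_{\max}=\mathrm{err}_{\rho',\beta'}\quad\text{at all points of $V$ with $x\in J$.}\tag{4}$$

### 6.2 Active cells

The *total offset* of a node of the top tree is the sum of the offsets on its path from the root. A base cell is *shallow* if its total offset is at most $k$. At most $11k$ lines are violated anywhere in a shallow base cell.

We now give the base cells scoring lines. We maintain $\rho$ and $\beta$ with their bridges. A base cell is either *inactive*, with no scoring lines, or *active*. For an active cell $\Delta$, the set $F_\Delta$ consists of the red lines that

- are violated somewhere in $\Delta$, and
- define a bridge of the tree for $\rho$ whose vertical line crosses $\Delta$.

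The set $G_\Delta$ is defined symmetrically.

A new base cell is inactive. We activate it when a query needs it, which happens only if it is shallow. To do so, we report the lines violated at its corners, inspect their bridges, and insert the appropriate lines. Whenever a bridge is created or destroyed, we update the active cells crossed by its vertical line. After $k$ such events, a cell is deactivated by deleting its scoring lines. Thus a cell never has more than $13k$ scoring lines.

**Lemma 18.** *Maintaining the active cells takes $O^*(k)$ amortized time per update, including all activations. For an active cell $\Delta$, we can find in polylogarithmic time an admissible pair $f,g$ with $f\le\rho$ and $g\ge\beta$ over its $x$-range, and with $\mathrm{err}_{f,g}=M_{\max}$ on $\Delta$.*

*Proof.* An update changes $O(\log n)$ bridges. By Lemma 15(2), it causes $\mathrm{polylog}\,n$ events, each costing $O^*(k)$ by Lemma 14. An activation or deactivation costs $O^*(k^2)$. The first activation of a cell is paid for by the credit of Lemma 15(3). A deactivation and the next activation are paid for by the $k$ events that precede the deactivation.

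If $\rho$ has no vertex in the interior of the $x$-range of $\Delta$, let $f$ be the line that $\rho$ follows there. Otherwise let $f=f_\Delta$, which is absent, explicit, or own according to $|F_\Delta|$. In this case, every piece of $\rho$ over the range has an endpoint in its interior. If $\rho(x)>y$ at a point of $\Delta$, then the line of the piece at $x$ belongs to $F_\Delta$, so $f(x)=\rho(x)$. Hence $(f-y)^+=(\rho-y)^+$ on $\Delta$. We choose $g$ symmetrically. ∎

### 6.3 The query algorithm

After every update we compute the optimum as follows. At a node with total offset $o$, we always use $j=k-o$.

1. Find a minimizer $x_0$ of $\omega$. Find the $x$-coordinates of points of $V$ that are closest to $x_0$ on either side. For this, descend the top tree along the line $x=x_0$, using sketches at uncrossed nodes and Lemma 14 at crossed base cells. Since $\omega$ is convex, one of these coordinates gives $\delta$.
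2. Compute $J$, $\rho'$, and $\beta'$. Define $O(k)$ *guide lines*. These are the vertical lines through the ends of $J$ and through the vertices of $\rho'$ and $\beta'$, and the lines supporting the pieces of $(\rho'+\beta')/2$.
3. Find the nodes of the top tree that are crossed by a guide line. Visit the root and all children of these nodes. Skip a node if $V(\Delta,j)$ is empty, or if the interior of its $x$-range misses $J$.
4. At a visited node that no guide line crosses, $\mathrm{err}_{\rho',\beta'}$ is determined by a single line. Minimize it over $V(\Delta,j)$ with one sketch query.
5. At a visited base cell that some guide line crosses, activate the cell if necessary. Evaluate the pair from Lemma 18 for the single value $j$, using Lemma 13(2).
6. Return the best point found.

**Lemma 19.** *The algorithm returns a point of $V$ that minimizes $M_{\max}$.*

*Proof.* By (1), the set $V$ is the union of the sets $V(\Delta,j)$ over the visited nodes that are uncrossed or are base cells. By Lemma 16, a skipped node contributes no optimal point. A node in step 4 has its $x$-range inside $J$, so by (4) we minimize the true error over it. In step 5 we minimize the true error by Lemma 18. ∎

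### 6.4 Running time

By Lemmas 14, 15, and 17, steps 1–4 take $O^*(k)$ time. Let $\mathcal C$ be the set of base cells evaluated in step 5. These cells are shallow and active, and $|\mathcal C|=O^*(k)$. By Lemma 13(2), a cell $\Delta\in\mathcal C$ costs
$$O^*\big(\min\{a(\Delta),b(\Delta)\}+t(\Delta)+1\big),$$
where $t(\Delta)$ counts the vertices of its midline in its interior. Each term may be as large as $\Theta(k)$ for a single cell. We show that both sums are nevertheless $O^*(k)$.

**Lemma 20.** $\sum_{\Delta\in\mathcal C}\min\{a(\Delta),b(\Delta)\}=O^*(k)$.

*Proof.* Let $p$ and $q$ be a leftmost and a rightmost corner among the cells of $\mathcal C$. Let $\Lambda$ be the set of lines violated by $p$ or by $q$, so $|\Lambda|\le22k$. The line $pq$ crosses $\mathrm{polylog}\,n$ base cells, and each contributes $O(k)$. Every other cell of $\mathcal C$ lies above or below the segment $pq$.

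Suppose $\Delta$ lies above the segment. Each line of $R_\Delta\cup F_\Delta$ is violated at some point of $\Delta$. Being red, it is also violated at the point of the segment vertically below. It is therefore violated by $p$ or by $q$. Hence $R_\Delta\cup F_\Delta\subseteq\Lambda$. Similarly, $B_\Delta\cup G_\Delta\subseteq\Lambda$ if $\Delta$ lies below the segment.

By Lemma 15(2), a line of $\Lambda$ is local to $\mathrm{polylog}\,n$ base cells. It defines $O(\log n)$ bridges, so it is also a scoring line in only $\mathrm{polylog}\,n$ base cells. Since $a(\Delta)\le|R_\Delta|+|F_\Delta|$ and $b(\Delta)\le|B_\Delta|+|G_\Delta|$, the lemma follows. ∎

**Lemma 21.** $\sum_{\Delta\in\mathcal C}t(\Delta)=O^*(k)$.

*Proof.* Consider the vertical lines through the ends of $J$ and through the ends of the interval $\{x:\omega(x)<\delta\}$. They cross $\mathrm{polylog}\,n$ base cells, each with $t(\Delta)=O(k)$. Every other cell $\Delta\in\mathcal C$ meets $V$ in a set with nonempty interior, and its $x$-range overlaps $J$. So $\delta\le\omega\le3\delta$ on its entire $x$-range.

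Let $f,g$ be the pair used for such a cell, and let $v=(x,y)$ be a vertex of their midline in the interior of $\Delta$. By Lemma 18 and (3),
$$f(x)-y=y-g(x)\ge\delta/2.$$
Both terms are thus positive near $v$. As in the proof of Lemma 18, this gives $f=\rho$ and $g=\beta$ near $x$. So $x$ is the abscissa of a vertex of $\rho$ or of $\beta$.

The point $v$ has depth at most $11k$. By Lemma 17, $x$ lies in the range of a selected piece of each envelope, so it is an endpoint of a selected piece. This leaves $O(k)$ possible values of $x$. Each of them determines $v=(x,(\rho(x)+\beta(x))/2)$, and this point lies in the interior of at most one base cell. ∎

*Proof of Theorem 1.* By Lemmas 15 and 18, preprocessing takes $O^*(nk)$ time, and an update takes $O^*(k)$ amortized time, including the activations caused by queries. By Lemmas 19–21, we then find an optimal separator in $O^*(k)$ further time. We return the best result of the four rotated copies. Rebuilding after every $n$ updates keeps the space at $O^*(nk)$. Choosing $\gamma$ small enough in terms of $\varepsilon$ gives the stated bounds. ∎
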